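\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dcl}{\delta^{\mathrm{cl}}}
\newcommand{\pos}[1]{\lVert #1\rVert_+}
\newcommand{\myqed}{\hfill\(\blacktriangle\)}

\title{The Worst-Case Privacy of a Random Shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case privacy curve of \(n\) shuffled, adaptively chosen
\(\epsilon_0\)-private local randomizers up to a factor that does not depend on
\(n\). Fix \(0\leq\epsilon<\epsilon_0\). We prove that the least \(\delta\) for
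which every such protocol is \((\epsilon,\delta)\)-differentially private lies
between the value of an explicit one-dimensional recursion and
\((1-e^{\epsilon-\epsilon_0})^{-1}\) times that value. The argument proves the
``stronger clone'' conjecture of Feldman, McMillan, and Talwar, and shows that
the conjectured bound is itself exponentially loose in \(n\) for each fixed
\(\epsilon>0\). For \((\epsilon_0,\delta_0)\)-private randomizers, we reduce the
additive loss from order \(n\delta_0\) to order \(\delta_0\). We also find the
exact leading constant when \(\epsilon\) is of order \(n^{-1/2}\), both for pure
local privacy and for one epoch of noisy gradient descent with shuffled batches.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{nonymity} strengthens privacy. When each of \(n\) users
randomizes a datum locally and the reports are released in random order, the
whole collection enjoys a much better guarantee than a single report does
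\cite{Bittau,Cheu,Erlingsson}. This amplification underlies the shuffle model of
differential privacy, and its size decides how many users a system must gather
before releasing anything. Its order of magnitude is understood, but the worst
case over all local randomizers has been harder to identify.

The general analyses rest on mixture decompositions. Balle, Bell, Gasc\'on, and
Nissim \cite{Balle} extracted a part common to all output laws of a randomizer,
the \emph{privacy blanket}. Feldman, McMillan, and Talwar \cite{FMT21} regarded
each other user as a \emph{clone} of the protected one with probability
\(e^{-\epsilon_0}\), and obtained a bound of optimal order for adaptive
protocols. In \cite{FMT23} they stated the same bound with the larger clone
probability \(2/(e^{\epsilon_0}+1)\). An erratum to that paper retained the
statement only for a restricted class of randomizers and left the general case as
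a conjecture; see also \cite{Su}. Sharper or numerical bounds for particular
randomizers were developed in \cite{Koskela,Wang,Su,Takagi}, but we know of no
proof of the general statement. For \((\epsilon_0,\delta_0)\)-private randomizers,
the bound of \cite{FMT21} contains an additive term of order \(n\delta_0\). For
gradient descent with Gaussian noise and shuffled batches, Chua et al.\
\cite{Chua} gave a lower bound on the privacy loss and conjectured that it is
exact.

In this paper, we prove the conjecture of \cite{FMT23} and locate the worst case
below it. Let \(\delta_n(\epsilon)\) be the least \(\delta\) for which every
shuffled protocol with \(\epsilon_0\)-private randomizers is
\((\epsilon,\delta)\)-differentially private, and let \(\dcl_n(\epsilon)\) be the
conjectured bound. Put \(V_0(s)=\max\{s,0\}\) and
\begin{equation}
 V_k(s)=\max_{i\in\{1,2,3\}}\E V_{k-1}(s+\Gamma_i),
 \label{eq:V}
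\end{equation}
where \(\Gamma_1,\Gamma_2,\Gamma_3\) are the explicit variables in
\eqref{eq:Gammas}, which come from binary and ternary randomized response. We
show that, for all \(n\geq1\) and \(0\leq\epsilon<\epsilon_0\),
\begin{equation}
 \frac{V_n(0)}{n}\leq\delta_n(\epsilon)\leq
 \min\left\{\dcl_n(\epsilon),\,
 \frac{V_n(0)}{n(1-e^{\epsilon-\epsilon_0})}\right\}.
 \label{eq:intro}
\end{equation}
For example, if \(\epsilon_0=6\) and \(\epsilon\leq1\), the two sides differ by
less than \(0.7\%\) for every \(n\). By contrast,
\(\dcl_n(\epsilon)/\delta_n(\epsilon)\) grows exponentially in \(n\) whenever
\(\epsilon>0\).

We also extend the bound \(\dcl_n\) to \((\epsilon_0,\delta_0)\)-private
randomizers, at an additive cost of
\((3e^\epsilon+2)\delta_0/(1-\delta_0)\) for every \(n\). Finally, we determine
the limit of \(\sqrt n\,\delta_n(c/\sqrt n)\) for general classes of randomizers.
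For pure local privacy, the extremal mechanism changes from binary to ternary
randomized response at \(\epsilon_0=\ln2\). For shuffled Gaussian batches, the
conjecture of \cite{Chua} holds to leading order, although it fails for every
finite number of batches greater than one.

One ingredient of the method, pointwise domination, has a parallel in
Kova\v{c}evi\'c's determination of the capacity of certain
sticky channels \cite{Kovacevic}. There, the rows of a channel are dominated
coefficientwise by a few rows with disjoint supports. Since the supports are
disjoint, the dominations can be merged without loss into one reference measure,
and the resulting likelihood-ratio bound is tight. Local privacy is a domination
hypothesis of the same form. Here the disjoint supports are the two sets on which
\(P-e^\epsilon Q\) is positive and negative, where \(P\) and \(Q\) are the two
possible laws of the protected report. The reference measure therefore depends on
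\(\epsilon\). The other ingredient is an exchange argument showing that this
measure is needed for only one report, and not for all \(n\).

\section{Operational Model and One-Step Reduction}
\label{sec:model}

Write \(s_+=\max\{s,0\}\) and \(s_-=(-s)_+\). For a finite signed measure
\(\mu\), let \(\pos{\mu}=\sup_E\mu(E)\) be the mass of its positive part.

We use the model of \cite{Erlingsson,FMT21,FMT23}. A \emph{protocol} assigns to
each history \(h=(z_1,\ldots,z_{i-1})\), \(1\leq i\leq n\), and each input \(x\)
a distribution \(R_h(\cdot|x)\) on a standard Borel space, measurably in \(h\).
Given a dataset \((x_1,\ldots,x_n)\), it draws a uniform permutation \(\pi\) and
successively releases \(z_i\sim R_h(\cdot|x_{\pi(i)})\). If \(R_h\) does not
depend on \(h\), this amounts to randomizing each datum and shuffling the
reports. The protocol is \emph{\((\epsilon_0,\delta_0)\)-locally private} if
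\begin{equation}
 \pos{R_h(\cdot|x)-e^{\epsilon_0}R_h(\cdot|x')}\leq\delta_0
 \qquad\forall h,x,x',
\end{equation}
and \emph{\(\epsilon_0\)-locally private} if this holds with \(\delta_0=0\).

An \emph{instance} is a protocol together with two datasets that differ only in
the first entry, which is \(x_1\) or \(x_1'\). Denote the two output laws by
\(\sP\) and \(\sQ\). Then
\begin{equation}
 \delta_n(\epsilon)=\sup\pos{\sP-e^\epsilon\sQ},
\end{equation}
where the supremum is over all \(\epsilon_0\)-locally private instances. It
vanishes for \(\epsilon\geq\epsilon_0\). We assume
\(0\leq\epsilon<\epsilon_0\) and set
\begin{equation}
\begin{gathered}
 \lambda=e^{\epsilon_0},\qquad t=e^\epsilon,\qquad p=\frac1{\lambda+1},\\
 a=\lambda-t,\qquad b=t\lambda-1.
\end{gathered}
\end{equation}

At a given history, let \(P\), \(Q\), and \(B_j\) be the laws of the next output
under the inputs \(x_1\), \(x_1'\), and \(x_j\), \(j\geq2\), and put
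\begin{equation}
 \sigma=P-tQ.
\end{equation}
We identify these measures with their densities relative to a common dominating
measure, which is omitted from integrals, and write \(|\beta|=\int\beta\) for
\(\beta\geq0\).

Suppose that \(x_2=\cdots=x_n\), so that all \(B_j\) equal some \(B\), and that
\(P,Q\ll B\). Let \(\mathsf B\) be the output law when all \(n\) users hold this
common input. Given that the first user occupies position \(i\), the likelihood
ratio relative to \(\mathsf B\) is \((P/B)(z_i)\) or \((Q/B)(z_i)\). Hence
\begin{equation}
 \pos{\sP-t\sQ}=\frac1n\,\E_{\mathsf B}
 \Big(\sum_{i=1}^n\frac{\sigma}{B}(z_i)\Big)_+,
 \label{eq:common}
\end{equation}
with the \(i\)-th ratio evaluated at the \(i\)-th history. Expressions of this
kind go back to \cite{Balle}. The difficulty is to handle datasets in which the
other users are not alike.

Call \(V:\mathbb R\to[0,\infty)\) \emph{regular} if it is convex, nondecreasing,
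and \(1\)-Lipschitz. For such \(V\) and integrable \(\mu\) and \(\beta\geq0\),
define
\begin{equation}
 J(V;\mu,\beta)=\int_{\{\beta>0\}}\beta\,V\Big(\frac\mu\beta\Big)
 +\int_{\{\beta=0\}}\mu_+.
\end{equation}

\begin{theorem}[One-step reduction]
\label{thm:reduction}
Fix an instance and any \(t\geq1\). Let \(V_0(s)=s_+\), let
\(V_1,\ldots,V_{n-1}\) be regular, and let \(U_0,\ldots,U_n\geq0\). Suppose that
the following hold at every history with \(k\geq1\) outputs still to come.
\begin{enumerate}
\item If \(k<n\), then for all \(j\geq2\) and \(s\in\mathbb R\),
\begin{equation}
 J(V_{k-1};\sigma+sB_j,B_j)\leq V_k(s).
 \label{eq:cond1}
\end{equation}
\item There are \(\omega\geq0\) and \(\eta\geq0\) such that \(|\omega|\leq1\),
\(\pos{\omega-B_j}\leq\eta\) for all \(j\geq2\), and
\begin{multline}
 J(V_{k-1};\sigma,\omega)+(1-|\omega|)U_{k-1}\\
 +(1+t)(k-1)\eta\leq U_k.
 \label{eq:cond2}
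\end{multline}
\end{enumerate}
Then \(\pos{\sP-t\sQ}\leq U_n/n\).
\end{theorem}

\begin{IEEEproof}
Fix a measurable function \(\phi\) of the full output, with values in \([0,1]\).
Given a history \(h\) with \(k\) outputs to come and a list of \(k\) inputs, form
the sum, over the \(k!\) orders of the list, of the expectation of \(\phi\) when
the protocol is continued from \(h\) in that order.

Let \(S\subseteq\{2,\ldots,n\}\). If \(|S|=k\), let \(A_h(S)\) be this sum for
the inputs \(x_j\), \(j\in S\). If \(|S|=k-1\), let \(D_h(S)\) be the sum with
\(x_1\) adjoined, minus \(t\) times the sum with \(x_1'\) adjoined. Then
\begin{equation}
 0\leq A_h(S)\leq k!,\qquad -t\,k!\leq D_h(S)\leq k!.
 \label{eq:range}
\end{equation}
At the empty history, \(D_h(\{2,\ldots,n\})=n!\int\phi\,d(\sP-t\sQ)\).
Splitting according to the next user, and integrating over the next output
\(z\), gives
\begin{align}
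 A_h(S)&=\sum_{j\in S}\int B_j\,A_{hz}(S\setminus j),
 \label{eq:recA}\\
 D_h(S)&=\int\sigma A_{hz}(S)+\sum_{j\in S}\int B_j\,D_{hz}(S\setminus j).
 \label{eq:recD}
\end{align}

We first claim that, for \(0\leq k<n\) and \(|S|=k\),
\begin{equation}
 sA_h(S)+\sum_{j\in S}D_h(S\setminus j)\leq k!\,V_k(s)
 \qquad\forall s\in\mathbb R.
 \label{eq:claim1}
\end{equation}
For \(k=0\), this reads \(s\phi\leq s_+\). Suppose that it holds for \(k-1\).
Then, for \(h\) with \(k\) outputs to come, \(|S'|=k-1\), and any integrable
\(\mu\) and \(\beta\geq0\),
\begin{multline}
 \int\Big[\mu A_{hz}(S')+\beta\sum_{j\in S'}D_{hz}(S'\setminus j)\Big]\\
 \leq(k-1)!\,J(V_{k-1};\mu,\beta).
 \label{eq:step}
\end{multline}
Indeed, on \(\{\beta>0\}\) one applies \eqref{eq:claim1} with \(s=\mu/\beta\),
and on \(\{\beta=0\}\) one applies \eqref{eq:range}. By \eqref{eq:recA} and
\eqref{eq:recD}, after interchanging the two sums over users, the left-hand side
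of \eqref{eq:claim1} equals
\begin{multline}
 \sum_{l\in S}\int\Big[(\sigma+sB_l)A_{hz}(S\setminus l)\\
 +B_l\sum_{j\in S\setminus l}D_{hz}(S\setminus\{j,l\})\Big].
\end{multline}
By \eqref{eq:step} and \eqref{eq:cond1}, each of the \(k\) terms is at most
\((k-1)!\,V_k(s)\). This proves \eqref{eq:claim1}, and hence also
\eqref{eq:step} for all \(k\leq n\).

We next claim that, for \(1\leq k\leq n\) and \(|S|=k-1\),
\begin{equation}
 D_h(S)\leq(k-1)!\,U_k.
 \label{eq:claim2}
\end{equation}
Rewrite \eqref{eq:recD} as
\begin{align}
 D_h(S)&=\int\Big[\sigma A_{hz}(S)
 +\omega\sum_{j\in S}D_{hz}(S\setminus j)\Big]\nonumber\\
 &\quad+\sum_{j\in S}\int(B_j-\omega)D_{hz}(S\setminus j).
 \label{eq:split}
\end{align}
The first line is at most \((k-1)!\,J(V_{k-1};\sigma,\omega)\) by
\eqref{eq:step}. If \(k=1\), the second line is empty and \eqref{eq:claim2}
follows. If \(k\geq2\), induction and \eqref{eq:range} give
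\begin{equation*}
 -t(k-1)!\leq D_{hz}(S\setminus j)\leq\min\{(k-2)!\,U_{k-1},(k-1)!\}.
\end{equation*}
The negative part of \(B_j-\omega\) has mass at most \(\eta\), and its positive
part has mass at most \(1-|\omega|+\eta\). Each of the \(k-1\) integrals in the
second line of \eqref{eq:split} is therefore at most
\begin{equation}
 (1-|\omega|)(k-2)!\,U_{k-1}+(1+t)\eta\,(k-1)!.
\end{equation}
Condition \eqref{eq:cond2} now yields \eqref{eq:claim2}. Take \(k=n\), divide by
\(n!\), and maximize over \(\phi\).
\end{IEEEproof}

\begin{remark}[One common report suffices]
The first line of \eqref{eq:split} describes the event that the next report comes
from \(\omega\). Such a report does not reveal which of the remaining users
produced it, so that user can stand in for the protected one at any later
position. From then on, the full laws \(B_j\) serve as references. Blanket and
clone analyses use only a common part of these laws at every position. The
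reduction to identical users in \cite{Girgis} keeps a fraction of them of order
\(e^{-\epsilon_0}\). \myqed
\end{remark}

We now recall the conjectured bound. Let \(C\sim\mathrm{Bin}(n-1,2p)\) and, given
\(C\), let \(L\sim\mathrm{Bin}(C,\frac12)\). Let
\(\Delta\sim\mathrm{Bern}(\lambda p)\) be independent of both. The \emph{clone
pair} \((\sP_0,\sQ_0)\) of \cite{FMT23} consists of the laws of
\begin{equation*}
 (L+\Delta,\,C-L+1-\Delta),\quad (L+1-\Delta,\,C-L+\Delta),
\end{equation*}
and \(\dcl_n(\epsilon)=\pos{\sP_0-t\sQ_0}\). Let \(M_n\) be the trinomial law
with \(n\) trials and probabilities \((p,p,1-2p)\). Since
\(pM_{n-1}(i-1,j)=M_n(i,j)\,i/n\), we have
\begin{equation*}
 \sP_0(i,j)=M_n(i,j)\frac{\lambda i+j}{n},\quad
 \sQ_0(i,j)=M_n(i,j)\frac{i+\lambda j}{n}.
\end{equation*}
Let \(\Gamma_0\) take the values \(a,-b,0\) with probabilities \(p,p,1-2p\); its
mean is \(1-t\). Put \(F_0(s)=s_+\) and \(F_k(s)=\E F_{k-1}(s+\Gamma_0)\). It
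follows that
\begin{equation}
 \dcl_n(\epsilon)=F_n(0)/n.
\end{equation}

The next lemma compares two convex curves at the breakpoints of one of them, as
is done in the optimal composition theorem \cite{KOV17}.

\begin{lemma}[Three-point bound]
\label{lem:three}
Let \(P,Q\) be probability densities and let \(\beta\geq0\), \(|\beta|\leq1\).
Suppose that the positive part of each of \(P-\lambda Q\), \(Q-\lambda P\),
\(P-\lambda\beta\), and \(Q-\lambda\beta\) has mass at most \(\delta_0\). Then,
for all \(y\in\mathbb R\),
\begin{equation}
 \pos{\sigma-y\beta}+(1-|\beta|)\,y_-\leq\E(\Gamma_0-y)_++t\delta_0.
 \label{eq:three}
\end{equation}
Consequently, for all \(k\geq1\) and \(s\in\mathbb R\),
\begin{multline}
 J(F_{k-1};\sigma+s\beta,\beta)+(1-|\beta|)F_{k-1}(s)\\
 \leq F_k(s)+t\delta_0.
 \label{eq:threeF}
\end{multline}
\end{lemma}

\begin{IEEEproof}
The left-hand side of \eqref{eq:three} is convex in \(y\), with slopes in
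\([-1,0]\). The right-hand side is piecewise affine with breakpoints \(-b,0,a\).
It has slope \(-1\) to the left of \(-b\) and slope \(0\) to the right of \(a\).
It therefore suffices to check the three breakpoints.

The identities
\begin{align}
 \sigma-a\beta&=\frac t\lambda(P-\lambda Q)+\frac a\lambda(P-\lambda\beta),
 \label{eq:id1}\\
 -\sigma-b\beta&=\frac1\lambda(Q-\lambda P)+\frac b\lambda(Q-\lambda\beta)
 \label{eq:id2}
\end{align}
give \(\pos{\sigma-a\beta}\leq\delta_0\) and
\(\pos{-\sigma-b\beta}\leq t\delta_0\). The first settles \(y=a\). At \(y=-b\),
the left-hand side of \eqref{eq:three} equals
\(1-t+b+\pos{-\sigma-b\beta}\), while \(\E(\Gamma_0+b)_+=1-t+b\). For \(y=0\),
write
\begin{equation}
 (\lambda^2-1)\sigma=b(P-\lambda Q)+a(\lambda P-Q).
\end{equation}
Since \(\pos{\lambda P-Q}=\lambda-1+\pos{Q-\lambda P}\) and
\(a+b\leq\lambda^2-1\), we get \(\pos\sigma\leq pa+\delta_0\). This proves
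\eqref{eq:three}.

To obtain \eqref{eq:threeF}, put \(y=-s-X\), where \(X\) is a sum of \(k-1\)
independent copies of \(\Gamma_0\), and take expectations.
\end{IEEEproof}

\section{The Worst-Case Curve and a Domination Argument}
\label{sec:main}

A triple \((P,Q,B)\) of probability densities is \emph{admissible} if each of the
three is at most \(\lambda\) times each of the others. Three such triples will
suffice. The first two are binary randomized response, with \(P=(\lambda p,p)\),
\(Q=(p,\lambda p)\), and \(B=Q\) or \(B=P\), respectively. The third consists of
the rows of ternary randomized response. Under \(B\), the ratio \(\sigma/B\) has
the respective laws
\begin{equation}
\begin{aligned}
 \Gamma_1&\sim p\,[a]+\lambda p\,[-b/\lambda],\\
 \Gamma_2&\sim \lambda p\,[a/\lambda]+p\,[-b],\\
 \Gamma_3&\sim\frac{[a]+[-b]+\lambda\,[(1-t)/\lambda]}{\lambda+2},
\end{aligned}
\label{eq:Gammas}
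\end{equation}
where \([x]\) is the unit mass at \(x\). The following proof uses the staircase
patterns of Kairouz, Oh, and Viswanath \cite{KOV16}.

\begin{lemma}[Extremal triples]
\label{lem:extremal}
For every admissible triple and every convex \(V:\mathbb R\to\mathbb R\),
\begin{equation}
 \int B\,V(\sigma/B)\leq\max_{i\in\{1,2,3\}}\E V(\Gamma_i).
\end{equation}
\end{lemma}

\begin{IEEEproof}
The function \(\Psi(x,y,w)=wV((x-ty)/w)\) is convex and positively homogeneous on
\(w>0\), hence subadditive. At each point, \((P,Q,B)\) is a multiple of a point
of the cube \([1,\lambda]^3\). It is thus a nonnegative combination of the
vertices of the cube, with measurable coefficients.

Let \(e_i\) be the vertex with \(\lambda\) in coordinate \(i\) only, and \(f_i\)
the vertex with \(1\) in coordinate \(i\) only. The two constant vertices are
multiples of \(e_1+f_1\) and are not needed. Integrating the coefficients gives
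\(\alpha_i,\gamma_i\geq0\) with \(\sum_i(\alpha_ie_i+\gamma_if_i)=(1,1,1)\) and
\begin{equation}
 \int\Psi(P,Q,B)\leq\sum_{i=1}^3
 \big(\alpha_i\Psi(e_i)+\gamma_i\Psi(f_i)\big).
 \label{eq:vertices}
\end{equation}
Comparing coordinates shows that \(\alpha_i-\gamma_i\) does not depend on \(i\).
The right-hand side of \eqref{eq:vertices} is therefore a convex combination of
the values of five triples. Their columns are, after normalization,
\begin{equation*}
 \{e_1,f_1\},\ \{e_2,f_2\},\ \{e_1,e_2,e_3\},\ \{e_3,f_3\},\ \{f_1,f_2,f_3\}.
\end{equation*}
The first three give \(\Gamma_1,\Gamma_2,\Gamma_3\). For the last two,
\(\sigma/B\) takes values among \((1-t)/\lambda\), \(\lambda(1-t)\),
\(-b/\lambda\), and \(a/\lambda\), all of which lie in \([-b,a/\lambda]\). The
variable \(\Gamma_2\) has the same mean \(1-t\) and is concentrated on the
endpoints of this interval, so it gives at least as large a value.
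\end{IEEEproof}

In this section, \(V_k\) denotes the functions in \eqref{eq:V}, which are regular
by induction. For \(0\leq m\leq pa\), define the probabilities
\begin{equation}
 q_+=\frac ma,\qquad q_-=\frac{m+t-1}{b},\qquad q_0=1-q_+-q_-.
 \label{eq:q}
\end{equation}
At \(m=pa\), one has \(q_+=q_-=p\). Put \(U_0=0\) and
\begin{equation}
 U_k=\max_{0\leq m\leq pa}
 \big\{q_+V_{k-1}(a)+q_-V_{k-1}(-b)+q_0U_{k-1}\big\}.
 \label{eq:U}
\end{equation}
The expression is affine in \(m\), so only the endpoints need to be tested. Both
\(V_n(0)\) and \(U_n\) can be evaluated in a number of operations polynomial in
\(n\), because every argument that occurs is a sum of at most \(n\) terms from a
set of five numbers.

\begin{theorem}[Worst-case privacy curve]
\label{thm:main}
Let \(\theta=b/(b+(\lambda+1)a)\). For all \(n\geq1\) and
\(0\leq\epsilon<\epsilon_0\),
\begin{equation}
 \frac{V_n(0)}n\leq\delta_n(\epsilon)\leq\frac{U_n}n
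 \leq\min\left\{\dcl_n(\epsilon),\,\frac{V_n(0)}{(1-\theta)n}\right\}.
 \label{eq:main}
\end{equation}
Moreover, \(\theta<e^{\epsilon-\epsilon_0}\).
\end{theorem}

\begin{IEEEproof}
We begin with the lower bound. Give the users \(2,\ldots,n\) a common input
different from \(x_1\) and \(x_1'\). At a history with \(k\) outputs to come, let
\(s\) be the sum of the ratios \(\sigma/B\) observed so far, and use a triple
that attains the maximum in \eqref{eq:V}. This protocol is
\(\epsilon_0\)-locally private, and its value in \eqref{eq:common} is
\(V_n(0)/n\).

For the upper bound, we verify the hypotheses of Theorem~\ref{thm:reduction}.
Condition \eqref{eq:cond1} follows from Lemma~\ref{lem:extremal}. By
\eqref{eq:id1} and \eqref{eq:id2}, local privacy gives the pointwise dominations
\begin{equation}
 B_j\geq\frac{\sigma_+}{a},\qquad B_j\geq\frac{\sigma_-}{b}
 \qquad\forall j\geq2.
\end{equation}
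The two right-hand sides have disjoint supports, so they may be added:
\begin{equation}
 B_j\geq\omega:=\frac{\sigma_+}{a}+\frac{\sigma_-}{b}.
 \label{eq:reference}
\end{equation}
Thus \(\eta=0\), and \(\sigma/\omega\) takes only the values \(a\) and \(-b\).
Let \(m=\int\sigma_+\). Then \(\int\sigma_-=m+t-1\), and \(m\leq pa\) by
\eqref{eq:three} with \(y=0\) and \(\beta=P\). In the notation of \eqref{eq:q},
we have \(|\omega|=q_++q_-\) and
\begin{equation}
 J(V_{k-1};\sigma,\omega)=q_+V_{k-1}(a)+q_-V_{k-1}(-b).
\end{equation}
Hence \eqref{eq:U} implies \eqref{eq:cond2}, and
\(\delta_n(\epsilon)\leq U_n/n\).

We next compare \(U_n\) with the clone bound. Applying \eqref{eq:threeF} with
\(\delta_0=0\) to the three extremal triples gives \(V_k\leq F_k\) by induction.
If \(U_{k-1}\leq F_{k-1}(0)\), the expression maximized in \eqref{eq:U} is
therefore at most
\begin{equation}
 q_+F_{k-1}(a)+q_-F_{k-1}(-b)+q_0F_{k-1}(0).
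\end{equation}
This is nondecreasing in \(m\) by convexity of \(F_{k-1}\), and it equals
\(F_k(0)\) at \(m=pa\). Thus \(U_n\leq F_n(0)=n\dcl_n(\epsilon)\).

It remains to prove \((1-\theta)U_n\leq V_n(0)\). Fix \(m\in[0,pa]\), and let
\(q_+',q_-',q_0'\) be the probabilities \eqref{eq:q} for \(m'=(1-\theta)m\).
Then
\begin{equation}
 q_\pm'\geq(1-\theta)q_\pm,\qquad q_0'\geq q_0>0,
 \label{eq:seconddom}
\end{equation}
and
\begin{equation}
 q_+'+(\lambda+1)q_-'\leq1.
 \label{eq:feasible}
\end{equation}
Indeed, the left-hand side of \eqref{eq:feasible} increases with \(m\), and at
\(m=pa\) it equals \((1-\theta)p+1-\theta a/b=1\). Define \(r\) by
\(rq_0'=1-q_+'-\lambda q_-'\), and consider
\begin{equation}
\begin{aligned}
 P&=(\lambda q_+',\ q_-',\ trq_0'),\\
 Q&=(q_+',\ \lambda q_-',\ rq_0'),\\
 B&=(q_+',\ q_-',\ q_0').
\end{aligned}
\end{equation}
The vectors \(Q\) and \(B\) sum to one. So does \(P\), because the entries of
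\(P-tQ\) sum to \(aq_+'-bq_-'=1-t\). Inequality \eqref{eq:feasible} is equivalent
to \(r\geq1/\lambda\). Also \(trq_0'=1-\lambda q_+'-q_-'\leq q_0'\), so
\(tr\leq1\). The triple is therefore admissible, and its ratio \(\sigma/B\) takes
the values \(a,-b,0\). Lemma~\ref{lem:extremal} gives
\begin{equation}
 V_k(0)\geq q_+'V_{k-1}(a)+q_-'V_{k-1}(-b)+q_0'V_{k-1}(0).
\end{equation}
If \(V_{k-1}(0)\geq(1-\theta)U_{k-1}\), then \eqref{eq:seconddom} and
\(V_{k-1}\geq0\) show that the right-hand side is at least \(1-\theta\) times the
expression maximized in \eqref{eq:U}. This completes the induction. The factor
\(1-\theta\) is paid only once, since the weight of the inductive term does not
decrease.

Finally, \(b<t(\lambda+1)\) gives \(\theta<t/(t+a)=t/\lambda\).
\end{IEEEproof}

\begin{corollary}[The stronger clone conjecture]
\label{cor:clone}
For every \(\epsilon_0\)-locally private instance, there is a Markov kernel that
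maps \(\sP_0\) to \(\sP\) and \(\sQ_0\) to \(\sQ\). In particular, every
\(f\)-divergence and every R\'enyi divergence of \((\sP,\sQ)\) is at most that of
the clone pair.
\end{corollary}

\begin{IEEEproof}
By Blackwell's theorem for dichotomies \cite{Blackwell}, such a kernel exists if
and only if \(\pos{\sP-t\sQ}\leq\pos{\sP_0-t\sQ_0}\) for all \(t>0\). For
\(1\leq t<\lambda\), this is Theorem~\ref{thm:main}. For \(t\geq\lambda\), the
left-hand side is zero. For \(t<1\), use
\(\pos{\sP-t\sQ}=1-t+t\pos{\sQ-t^{-1}\sP}\), exchange \(x_1\) and \(x_1'\), and
note that the clone pair is symmetric under interchange of the two coordinates.
\end{IEEEproof}

\begin{proposition}[Strict improvement on the conjecture]
\label{prop:strict}
For fixed \(0<\epsilon<\epsilon_0\), the ratio of \(U_n/n\) to
\(\dcl_n(\epsilon)\) tends to zero exponentially fast in \(n\).
\end{proposition}

\begin{IEEEproof}
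The variable \(\Gamma_0\) has negative mean and takes both signs. Hence
\(\E e^{\alpha\Gamma_0}\) attains its minimum \(\rho_0\) at some \(\alpha>0\).
Cram\'er's theorem gives
\(\liminf_n\dcl_n(\epsilon)^{1/n}\geq\rho_0\).

By \eqref{eq:three}, \(\E(\Gamma_i-y)_+\leq\E(\Gamma_0-y)_+\) for all \(y\) and
\(i=1,2,3\). These continuous functions of \(y\) are not identical, because only
\(\Gamma_0\) has an atom at zero. Integrating against
\(\alpha^2e^{\alpha y}\,dy\) yields
\begin{equation}
 \rho:=\max_{i\in\{1,2,3\}}\E e^{\alpha\Gamma_i}<\rho_0.
\end{equation}
Since \(s_+\leq e^{\alpha s}/\alpha\), induction gives
\(V_k(s)\leq\rho^ke^{\alpha s}/\alpha\). Thus
\(U_n\leq\rho^n/(\alpha(1-\theta))\) by Theorem~\ref{thm:main}.
\end{IEEEproof}

\section{Approximate Local Privacy}
\label{sec:approx}

When \(\delta_0>0\), the laws \(B_j\) may dominate a common measure only
approximately. Correcting all of them costs an amount of order \(n\delta_0\). In
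Theorem~\ref{thm:reduction}, the defect \(\eta\) is incurred only until the first
common report, and this removes the factor \(n\).

\begin{theorem}
\label{thm:approx}
Let \(0\leq\delta_0<1\) and \(0\leq\epsilon<\epsilon_0\). Every
\((\epsilon_0,\delta_0)\)-locally private instance satisfies
\begin{equation}
 \pos{\sP-e^\epsilon\sQ}\leq\dcl_n(\epsilon)
 +\frac{(3e^\epsilon+2)\,\delta_0}{1-\delta_0}.
 \label{eq:approx}
\end{equation}
\end{theorem}

\begin{IEEEproof}
Put \(K=(3t+2)/(1-\delta_0)\). We apply Theorem~\ref{thm:reduction} with
\begin{equation}
 V_k=F_k+kt\delta_0,\qquad U_k=F_k(0)+kK\delta_0.
\end{equation}
Condition \eqref{eq:cond1} follows from \eqref{eq:threeF} with \(\beta=B_j\).
For \eqref{eq:cond2}, take
\begin{equation}
 \omega=\min\big\{P,\ Q,\ \lambda^{-1}\max\{P,Q\}\big\}.
\end{equation}
Clearly \(|\omega|\leq1\). Since \(\omega\geq\min\{P/\lambda,Q\}\), we have
\((P-\lambda\omega)_+\leq(P-\lambda Q)_+\), and likewise with \(P\) and \(Q\)
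exchanged. Hence Lemma~\ref{lem:three} applies with \(\beta=\omega\), and
\(|\omega|\geq(1-\delta_0)/\lambda\). Moreover,
\begin{align}
 \pos{\omega-B_j}
 &\leq\frac{\pos{P-\lambda B_j}+\pos{Q-\lambda B_j}}{\lambda}\nonumber\\
 &\leq\frac{2\delta_0}{\lambda}
 \leq\frac{2\delta_0|\omega|}{1-\delta_0}=:\eta.
\end{align}
By \eqref{eq:threeF}, the left-hand side of \eqref{eq:cond2} is at most
\begin{multline}
 F_k(0)+t\delta_0\\
 +(k-1)\delta_0\Big[K+|\omega|\Big(t-K+\frac{2(1+t)}{1-\delta_0}\Big)\Big].
\end{multline}
The coefficient of \(|\omega|\) is nonpositive and \(t\leq K\), so this is at
most \(U_k\).
\end{IEEEproof}

\begin{remark}[Optimal order in \(\delta_0\)]
Consider the randomizer that releases its input with probability \(\delta_0\) and
a blank symbol otherwise. If \(x_1\) differs from all other inputs, then
\(\pos{\sP-t\sQ}\geq\delta_0\) for all \(n\) and \(t\). For bounded \(\epsilon\)
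and \(\delta_0\leq\frac12\), the last term of \eqref{eq:approx} is therefore
optimal up to a constant factor. \myqed
\end{remark}

\section{Sharp Constant for a General Class of Randomizers}
\label{sec:sharp}

Let \(\T\) be a nonempty class of triples \((P,Q,B)\) of probability densities
with \(P,Q\ll B\), and put
\begin{equation}
 M=\sup_\T\int\frac{P^3+Q^3}{B^2},\qquad
 v=\sup_\T\int\frac{(P-Q)^2}{B}.
\end{equation}
Let \(\delta_n^\T(\epsilon)\) be the supremum of \(\pos{\sP-e^\epsilon\sQ}\) over
the instances in which \((P,Q,B_j)\in\T\) for every history and every \(j\). No
local privacy is assumed. Let \(N\) be a standard normal variable.

\begin{theorem}
\label{thm:sharp}
If \(M<\infty\), then, for every \(c\geq0\),
\begin{equation}
 \lim_{n\to\infty}\sqrt n\,\delta_n^\T\Big(\frac c{\sqrt n}\Big)
 =\E(\sqrt v\,N-c)_+.
 \label{eq:sharp}
\end{equation}
The limit is unchanged if one allows only a single, nonadaptive randomizer and
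datasets with \(x_2=\cdots=x_n\).
\end{theorem}

\begin{IEEEproof}
Let \(t=e^{c/\sqrt n}\). For the lower bound, use one triple of \(\T\) at all
histories and for all \(j\). In \eqref{eq:common}, write
\begin{equation}
 \frac\sigma B=\frac{P-Q}{B}-(t-1)\frac QB.
\end{equation}
After division by \(\sqrt n\), the sum of the first terms converges in law to a
centered normal variable of variance \(\int(P-Q)^2/B\), and it has bounded second
moment. The sum of the second terms converges to \(-c\) in \(L^1\). Taking the
supremum over the triple gives the lower bound in \eqref{eq:sharp}.

For the upper bound, define the regular functions
\begin{equation}
 W_0(s)=s_+,\qquad
 W_k(s)=\sup_\T\int B\,W_{k-1}\Big(s+\frac\sigma B\Big).
\end{equation}
They satisfy \eqref{eq:cond1}. By Jensen's inequality,
\begin{equation}
 W_k(0)\geq W_{k-1}(1-t)\geq W_{k-1}(0)+1-t.
 \label{eq:jensen}
\end{equation}
Let \(\Lambda\geq1\), \(\zeta=M/\Lambda^2\), and \(\omega=P/\Lambda\). Since
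\(\pos{P-\Lambda B_j}\leq\zeta\), we may take \(\eta=\zeta/\Lambda\). Since
\(W_{k-1}(s)\leq W_{k-1}(0)+s_+\) and \(\pos\sigma\leq1\), we have
\begin{equation}
 J(W_{k-1};\sigma,\omega)\leq W_{k-1}(0)/\Lambda+1.
\end{equation}
Put \(U_k=W_k(0)+t\Lambda+k(1+t)\zeta\). The left-hand side of \eqref{eq:cond2}
is then at most
\begin{equation}
 W_{k-1}(0)+1-t+t\Lambda+(k-1)(1+t)\zeta,
\end{equation}
which is at most \(U_k\) by \eqref{eq:jensen}. Theorem~\ref{thm:reduction} gives
\begin{equation}
 \delta_n^\T(\epsilon)\leq\frac{W_n(0)}n+\frac{t\Lambda}n
 +\frac{(1+t)M}{\Lambda^2}.
\end{equation}
With \(\Lambda=n^{1/3}\), the last two terms are \(O(n^{-2/3})\). A replacement
argument, given in the Appendix, shows that
\begin{equation}
 \limsup_{n\to\infty}\frac{W_n(0)}{\sqrt n}\leq\E(\sqrt v\,N-c)_+,
 \label{eq:lindeberg}
\end{equation}
which completes the proof.
\end{IEEEproof}

\section{Parameter Regimes and Explicit Examples}
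\label{sec:examples}

\subsection{The Threshold \(\epsilon_0=\ln2\)}

Let \(\T\) be the class of admissible triples. Every \(\epsilon_0\)-locally
private instance is covered by Theorem~\ref{thm:sharp}, and the instances in its
lower bound are \(\epsilon_0\)-locally private. Hence \eqref{eq:sharp} holds for
\(\delta_n\). Lemma~\ref{lem:extremal} with \(t=1\) and \(V(s)=s^2\) gives
\begin{equation}
 v=(\lambda-1)^2\max\Big\{\frac1\lambda,\ \frac2{\lambda+2}\Big\}.
\end{equation}
Binary randomized response is therefore asymptotically extremal for
\(\lambda\leq2\), and ternary randomized response for \(\lambda\geq2\). Both were
used as numerical lower bounds in \cite{FMT23}.

The central limit theorem gives limits of the same form for the clone bounds. The
factor multiplying \((\lambda-1)^2\) is \(4\lambda/(\lambda+1)^2\) for the pair
of \cite{FMT21}, and \(2/(\lambda+1)\) for the conjectured pair. Both exceed the
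exact factor for every \(\lambda>1\); see Table~\ref{tab:v}.

\begin{table}[t]
\centering
\caption{The constant \(v/(\lambda-1)^2\) for pure local privacy}
\label{tab:v}
\begin{tabular}{@{}lllll@{}}
\toprule
\(\lambda\) & Bound of \cite{FMT21} & Conjecture & Exact & Extremal mechanism\\
\midrule
\(1.5\) & \(0.960\) & \(0.800\) & \(0.667\) & binary\\
\(2\) & \(0.889\) & \(0.667\) & \(0.500\) & both\\
\(10\) & \(0.331\) & \(0.182\) & \(0.167\) & ternary\\
\(100\) & \(0.0392\) & \(0.0198\) & \(0.0196\) & ternary\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Shuffled Gaussian Batches}

Consider one epoch in the model of \cite{Chua}. The records are shuffled and
divided into \(n\) batches of equal size. Step \(i\) releases the sum of
\(\psi_i(x)\) over the \(i\)-th batch, plus Gaussian noise of covariance
\(\kappa^{-1}I\). The query \(\psi_i\) may depend on the earlier outputs and takes
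values in the Euclidean unit ball. Neighboring datasets differ by the replacement
of one record with a null record, on which all queries vanish. Let
\(\delta_n^{\mathrm G}(\epsilon)\) be the worst-case privacy curve.

\begin{corollary}
\label{cor:gauss}
For every \(c\geq0\), \(\sqrt n\,\delta_n^{\mathrm G}(c/\sqrt n)\) converges to
\(\E(\sqrt v\,N-c)_+\), where
\begin{equation}
 v=e^{4\kappa}-2e^{2\kappa}+e^{\kappa}.
\end{equation}
\end{corollary}

\begin{IEEEproof}
Arrange the shuffled records in an array whose rows are the batches. Condition on
the column containing the protected record and on the indices of the records in
all other columns. This information has the same law for both datasets, and the
remaining \(n\) records are still uniformly shuffled. By convexity of
\(\pos\cdot\), it suffices to bound each conditional instance.

Up to a common translation and the order of \(P\) and \(Q\), each of its triples
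consists of Gaussian laws with means \(u,0,w\), where \(\|u\|,\|w\|\leq1\). Thus
\(M\leq2e^{12\kappa}\), and
\begin{align}
 \int\frac{(P-Q)^2}{B}
 &=e^{\kappa\|u-w\|^2}-2e^{\kappa\langle u-w,-w\rangle}
 +e^{\kappa\|w\|^2}\nonumber\\
 &=\sum_{j\geq0}\frac{\kappa^j}{j!}
 \big\|(u-w)^{\otimes j}-(-w)^{\otimes j}\big\|^2.
\end{align}
The last difference is a sum of \(2^j-1\) tensors of norm at most one, so the
series is at most \(v\). Equality holds when \(w=-u\) is a unit vector. This
triple is realized, for any batch size, by the query equal to \(1\) on the
protected record and \(-1\) on the others. Theorem~\ref{thm:sharp} now applies.
\end{IEEEproof}

\begin{remark}[Finitely many batches]
The query just used gives the pair conjectured in \cite{Chua} to be exactly
extremal. An adaptive query does strictly better for all \(n\geq2\) and
\(t\geq1\). In \eqref{eq:common}, the sum \(s\) of the first \(n-1\) ratios is
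positive with positive probability. Given \(s>0\), the last step contributes
\(\pos{sB+P-tQ}\), where \(P,Q,B\) have means \(1,0,-1\) after translation. The
argument of this norm is a convex combination of \((1+s)B-tQ\) and
\((1+s)P-tQ\). By reflection, these two have positive parts of equal mass, but
they are positive on different half-lines. Hence
\begin{equation}
 \pos{sB+P-tQ}<\pos{(1+s)P-tQ}.
\end{equation}
The right-hand side is attained by switching, whenever \(s>0\), to the query that
equals \(1\) on every non-null record. \myqed
\end{remark}

\subsection{Three Users}

Take \(\lambda=2\), \(t=1\), and \(n=3\). The recursions give \(V_3(0)=29/54\)
and \(U_3=5/9\), so that
\begin{equation}
 \frac{29}{162}\leq\delta_3(0)\leq\frac5{27}.
\end{equation}
The upper bound is attained by binary randomized response when the other two
users hold opposite bits. Their count of ones has law
\((\frac29,\frac59,\frac29)\), and the total variation distance is
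\(\frac13\cdot\frac59\). On the other hand, \eqref{eq:common} and
Lemma~\ref{lem:extremal} show that \(29/162\) is the largest value possible when
the other users are alike. Thus the factor \((1-\theta)^{-1}\) in
\eqref{eq:main} cannot be replaced by one.

\section{Conclusion}

We bounded the privacy loss of an arbitrary shuffled protocol by a recursion in
which a common dominated measure is used only until it produces one report. For
pure local privacy, the measure \eqref{eq:reference} proves the stronger clone
conjecture and determines the worst-case curve within the factor
\((1-e^{\epsilon-\epsilon_0})^{-1}\), uniformly in \(n\). Other choices of the
measure remove the factor \(n\) from the cost of approximate local privacy and
give the exact constant in the Gaussian regime.

We have not determined \(\delta_n(\epsilon)\) exactly for general \(n\), and the
factor above deteriorates as \(\epsilon\) approaches \(\epsilon_0\). The lower
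bound in Theorem~\ref{thm:main} uses adaptive protocols. For a single fixed
randomizer, all our upper bounds apply, but we have proved sharpness only in the
regime of Theorem~\ref{thm:sharp}. For Gaussian batches,
Corollary~\ref{cor:gauss} treats one epoch at a fixed noise level. Bounds of
comparable precision for small noise and for several epochs remain to be found.

\appendix[Proof of \eqref{eq:lindeberg}]

We use Lindeberg's replacement method, as in the central limit theorem for
sublinear expectations \cite{Peng}. Fix \(\tau>0\) and let
\(g(x)=\E(x+\tau N)_+\). This function is convex, has a bounded third derivative,
and satisfies \(x_+\leq g(x)\leq x_++\tau\).

Let \(n\) be so large that \(t=e^{c/\sqrt n}\leq2\). For any triple in \(\T\),
the variable \(G=\sigma/B\) has mean \(1-t\) under \(B\). Its variance is at most
\begin{equation}
 v_t=\big(\sqrt v+(t-1)M^{1/3}\big)^2,
\end{equation}
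and its third absolute central moment is bounded in terms of \(M\) alone. Let
\(\xi_1,\xi_2,\ldots\) be independent normal variables with mean \(1-t\) and
variance \(v_t\), and define
\begin{equation}
 g_k(s)=\sqrt n\,\E\,g\Big(\frac{s+\xi_1+\cdots+\xi_k}{\sqrt n}\Big).
\end{equation}
Each \(g_k\) is convex, and \(|g_k'''|\leq\sup|g'''|/n\). Expand \(g_{k-1}\) to
second order about \(s+1-t\). The variables \(G\) and \(\xi_k\) have the same
mean, the variance of \(G\) is no larger, and \(g_{k-1}''\geq0\). Therefore
\begin{equation}
 \E\,g_{k-1}(s+G)\leq g_k(s)+C/n,
\end{equation}
where \(C\) depends only on \(\tau\) and \(M\). Since \(W_0\leq g_0\), induction
gives \(W_k\leq g_k+kC/n\). In particular,
\begin{equation}
 \frac{W_n(0)}{\sqrt n}\leq
 \E\,g\big(\sqrt{v_t}\,N-\sqrt n\,(t-1)\big)+\frac C{\sqrt n}.
\end{equation}
As \(n\to\infty\), we have \(v_t\to v\) and \(\sqrt n\,(t-1)\to c\). Letting
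\(\tau\downarrow0\) afterwards proves \eqref{eq:lindeberg}.

\end{document}
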